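\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Polar coordinates and the Hunter-Saxton system]
{Polar coordinates, logarithms, and\\ the Hunter-Saxton system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
The two-component Hunter-Saxton (2HS) system is the geodesic equation of a
right-invariant metric on a semidirect product. Lenells proved that this group
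is isometric to an open subset of a sphere, and that its quotient by a circle is
a K\"ahler manifold, related to the group by a Hopf fibration. We give shorter
proofs of these theorems. The sphere theorem is obtained by applying polar
coordinates to loops in the punctured plane. The K\"ahler theorem is obtained
from a logarithmic chart, in which the complex structure is multiplication by
$i$ and the Christoffel map is a product of functions. In this chart, one use
of the product rule shows that the metric and the symplectic form are parallel.
\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 58D05, 58B20, 35Q53.}

\noindent
{\small{\sc Keywords}: Hunter-Saxton system, diffeomorphism groups, K\"ahler
geometry, Madelung transform.}

\section{Introduction}
Since Arnold's work on ideal fluids \cite{A}, many evolution equations have been
recognized as geodesic equations on groups of diffeomorphisms. Occasionally the
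group turns out to be a familiar Riemannian manifold, and then the equation can
be solved. The Hunter-Saxton equation is an example, its group being an open
part of a real $L^2$-sphere \cite{L07}. For the two-component Hunter-Saxton
(2HS) system, Kohlmann found that the curvature is constant \cite{K}, and
Lenells \cite{L} accounted for this by showing that
\[
\Phi(\varphi,\alpha)=\sqrt{\varphi_x}\,e^{i\alpha/2}
\]
maps the underlying group $G^s$ isometrically onto an open part of a complex
$L^2$-sphere. This is the main theorem of \cite{L}. It has two companions there:
the quotient $K^s$ of $G^s$ by constant phases is K\"ahler, and $\Phi$ turns
$G^s\to K^s$ into a piece of the Hopf fibration.

Khesin, Misio\l ek, and Modin \cite{KMM} later identified $\Phi$ with the
Madelung transform and showed, in any dimension, that this transform is a
K\"ahler map into projective space. They compare the symplectic forms and the
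metrics in two separate theorems, and take the K\"ahler structure of projective
space as known. Molitor \cite{M} had proved a finite-dimensional counterpart by
means of Dombrowski's construction \cite{D}. As in \cite{L}, these arguments
differentiate the transform and insert the result into the forms to be compared.

The aim of this paper is to prove the three theorems of \cite{L} in full with
less computation. For the sphere theorem, we observe that $G^s$, with its
metric, is already a hypersurface in the space of loops in a surface, and that
this surface is the punctured Euclidean plane. Bijectivity, smoothness in both
directions, and preservation of the metric are then inherited together from
polar coordinates. The original proof of this theorem is itself short and rests
on the same pointwise identity, so the saving here is modest: we do not have to
invert $\Phi$, compute its derivative, or expand an inner product.

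The saving is much larger for the K\"ahler theorem. Its six assertions are
verified one at a time in \cite{L}, over several pages, with references to other
papers for the smoothness of the spray and for a reduction to right-invariant
vector fields. We use instead the coordinate $w=\log\varphi_x+i\alpha$. The only
assertions that then need a calculation are $\nabla g=0$ and $\nabla\omega=0$,
and they are the real and imaginary parts of a single identity. We do not assume
that projective space is K\"ahler.

The ingredients have precedents. The analogy between the Madelung transform and
polar coordinates is pointed out in \cite{KMM}, and formula \eqref{TPhi} below
appears in \cite{KMM,M}. Gallou\"et and Vialard \cite{GV} describe the
Camassa-Holm equation by constrained maps into a cone, which for suitable
coefficients is the punctured plane. The logarithm of a density is the
exponential chart of information geometry \cite{PS}; see \cite{LM} for circle
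diffeomorphisms. Our formula for the connection on $K^s$ is a complex version of
the standard formula for the Levi-Civita connection of the Fisher metric,
recalled in \cite{M}. The complex form \eqref{riccati} of 2HS is taken from
Wunsch \cite{W}, who used it to solve the system.

Section \ref{prelsec} fixes the notation. The sphere theorem is proved in
Section \ref{spheresec}, the K\"ahler theorem in Section \ref{kahlersec}, and
the theorem on the Hopf fibration in Section \ref{hopfsec}. We end with a few
remarks in Section \ref{conclusionsec}.

\section{Preliminaries}\label{prelsec}
\noindent
{\bf The 2HS equation.}
Write $S^1=\R/\Z$ and $S^1_{4\pi}=\R/4\pi\Z$. Integrals without limits are taken
over $S^1$. The 2HS system for real functions $u(t,x)$ and $\rho(t,x)$ is
\[
u_{txx}=-2u_xu_{xx}-uu_{xxx}+\rho\rho_x,\qquad \rho_t=-(\rho u)_x,\qquad x\in S^1.
\]
We integrate the first equation once, the constant of integration being fixed by
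periodicity. In terms of $z=u_x+i\rho$, the system then reads
\begin{equation}\label{riccati}
z_t+uz_x+\tfrac12z^2+2\kappa^2=0,\qquad \kappa^2=\frac14\int|z|^2dx.
\end{equation}

\medskip\noindent
{\bf Spaces of loops.}
Let $\sigma>1/2$. We use the following standard facts, which are also needed in
\cite{L}; see \cite{P,IKT} and, for noninteger $\sigma$, \cite[Chapter 5]{RS}.
The space $H^\sigma(S^1;\C)$ is a Banach algebra, continuously embedded in
$C(S^1;\C)$. For a finite-dimensional manifold $M$, the space $H^\sigma(S^1;M)$
is a Banach manifold, whose tangent vectors at $\gamma$ are the $H^\sigma$
vector fields along $\gamma$. A smooth map $F:M\to N$ induces a smooth map
$\gamma\mapsto F\circ\gamma$, with derivative $X\mapsto TF\circ X$.

If $M$ is Riemannian, we give $H^\sigma(S^1;M)$ the $L^2$-metric
$\int\langle X(x),Y(x)\rangle_M\,dx$. By an isometry we always mean a
diffeomorphism that preserves the metric. Applying the last fact to $F$ and
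$F^{-1}$, we see that an isometry $M\to N$ induces an isometry
$H^\sigma(S^1;M)\to H^\sigma(S^1;N)$.

\medskip\noindent
{\bf The group.}
Throughout, $s>3/2$; this includes the range $s>5/2$ of \cite{L}. Put
\[
H_0^s=\{k\in H^s(S^1;\R)\mid k(0)=0\},\qquad
\Diff_0^s=\{\id+k\mid k\in H^s_0,\ k_x>-1\}.
\]
The group $G^s$ is the manifold $\Diff_0^s\times H^{s-1}(S^1;S^1_{4\pi})$ with
the product
\[
(\varphi,\alpha)(\psi,\beta)=(\varphi\circ\psi,\beta+\alpha\circ\psi).
\]
Its tangent vectors are pairs $U=(U_1,U_2)\in H_0^s\times H^{s-1}(S^1;\R)$.
Right translation from the identity to $(\varphi,\alpha)$ sends $u$ to
$u\circ\varphi$. The right-invariant metric of 2HS is
\begin{equation}\label{metric}
\langle U,V\rangle=\frac14\int\Bigl(\frac{U_{1x}V_{1x}}{\varphi_x}
+U_2V_2\,\varphi_x\Bigr)dx.
\end{equation}
At the point $(\varphi,\alpha)$ we write
\[
\mu(k)=\int k\,\varphi_x\,dx,\qquad \pi(k)=k-\mu(k),\qquad
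k\in\HH:=H^{s-1}(S^1;\C).
\]
Both operations are right-invariant, since $\mu(k\circ\varphi)=\int k\,dx$.
Finally, $D_X$ denotes the derivative in the direction $X$ of a function with
values in a Banach space.

\section{A sphere}\label{spheresec}
Let $S^{\infty,\sigma}$ be the hypersurface $\int|f|^2dx=1$ in
$H^\sigma(S^1;\C)$, with the $L^2$-metric $\re\int\bar XY\,dx$. Let
$\mathcal U^\sigma\subset S^{\infty,\sigma}$ be the open set of functions
without zeros.

\begin{theorem}[{\cite[Theorem 3.1]{L}}]\label{sphereth}
The map $\Phi(\varphi,\alpha)=\sqrt{\varphi_x}\,e^{i\alpha/2}$ is a
diffeomorphism and an isometry from $G^s$ onto $\mathcal U^{s-1}$.
\end{theorem}

\begin{proof}
Give the surface $M=(0,\infty)\times S^1_{4\pi}$, with coordinates
$(r,\theta)$, the metric
\[
\frac14\Bigl(\frac{dr^2}{r}+r\,d\theta^2\Bigr)
=(d\sqrt r)^2+(\sqrt r)^2\bigl(d\tfrac\theta2\bigr)^2 .
\]
Since $\partial_x$ is an isomorphism from $H_0^s$ onto the real $H^{s-1}$
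functions of integral zero, $(\varphi,\alpha)\mapsto(\varphi_x,\alpha)$
identifies $G^s$ with the hypersurface $\int r\,dx=1$ in $H^{s-1}(S^1;M)$. The
left-hand side above shows that \eqref{metric} is the $L^2$-metric of this
hypersurface. The right-hand side is the Euclidean metric in polar coordinates,
so $f=\sqrt r\,e^{i\theta/2}$ defines an isometry $M\to\C\setminus\{0\}$. The
induced isometry of loop spaces turns the condition $\int r\,dx=1$ into
$\int|f|^2dx=1$, and its restriction to $G^s$ is $\Phi$.
\end{proof}

In particular, $G^s$ has constant sectional curvature $1$. To recover the
connection and the equation, write $f=\Phi(\varphi,\alpha)=e^{w/2}$, where
$w=\log\varphi_x+i\alpha$ is defined modulo $4\pi i$. The derivative of $w$
along a tangent vector $U$ is
\[
\widehat U=\frac{U_{1x}}{\varphi_x}+iU_2\in\HH .
\]
This function determines $U$, and
\begin{equation}\label{TPhi}
T\Phi(U)=\tfrac12f\,\widehat U,\qquad
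\widehat{u\circ\varphi}=\widehat u\circ\varphi .
\end{equation}

The Christoffel map $\Gamma$ of \cite{L} is the right-invariant extension of
\[
\Gamma_{(\id,0)}(u,v)=\frac12\Bigl(\int_0^x\pi(u_{1x}v_{1x}+u_2v_2)\,dy,\;
-u_{1x}v_2-u_2v_{1x}\Bigr).
\]

\begin{corollary}\label{conncor}
The connection $\nabla_XY=D_XY-\Gamma(X,Y)$ satisfies
\begin{equation}\label{nablaG}
\widehat{\nabla_XY}=D_X\widehat Y+\tfrac12\widehat X\widehat Y
+2\langle X,Y\rangle,
\end{equation}
and it is the Levi-Civita connection of $G^s$.
\end{corollary}

\begin{proof}
Write $\widehat X=a=a_1+ia_2$ and $\widehat Y=b=b_1+ib_2$. The quotient rule and
the definition of $\Gamma$ give
\begin{align}
\widehat{D_XY}&=D_Xb+a_1b_1,\label{DXY}\\
\widehat{\Gamma(X,Y)}&=\tfrac12\pi(a_1b_1+a_2b_2)-\tfrac i2(a_1b_2+a_2b_1)
=a_1b_1-\tfrac12ab-2\langle X,Y\rangle.\label{Gammahat}
\end{align}
Subtracting, we obtain \eqref{nablaG}. Multiplied by $f/2$, this identity becomes
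\[
T\Phi(\nabla_XY)=D_X\bigl(T\Phi(Y)\bigr)+\langle X,Y\rangle f.
\]
The right-hand side is the tangential part of $D_X(T\Phi(Y))$, that is, the
Levi-Civita derivative on the sphere.
\end{proof}

\begin{corollary}\label{geocor}
Let $s>5/2$. A $C^2$-curve $(\varphi,\alpha)$ in $G^s$ is a geodesic if and only
if $(u,\rho)=(\varphi_t,\alpha_t)\circ\varphi^{-1}$ solves \eqref{riccati}. The
geodesic leaving the identity with velocity $(u_0,\rho_0)$ and speed $\kappa>0$
is given by
\[
\Phi(\varphi,\alpha)=\cos\kappa t+\frac{u_{0x}+i\rho_0}{2\kappa}\sin\kappa t,
\]
and it exists for all $t\geq0$ if and only if $\rho_0$ has no zeros.
\end{corollary}

\begin{proof}
We have $w_t=z\circ\varphi$, and $z$ is $C^1$ in $(t,x)$ because
$\HH\subset C^1(S^1;\C)$. By \eqref{nablaG}, the geodesic equation is
$w_{tt}+\frac12w_t^2+2\kappa^2=0$, which is \eqref{riccati} composed with
$\varphi$. By Theorem \ref{sphereth}, the geodesic follows the stated great
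circle until the latter acquires a zero. This happens exactly when
$u_{0x}+i\rho_0$ takes the value $-2\kappa\cot\kappa t$, and this value runs
through $\R$ as $t$ runs through $(0,\pi/\kappa)$.
\end{proof}

\section{A K\"ahler manifold}\label{kahlersec}
Let $K^s$ be the quotient of $G^s$ in which $\alpha$ is taken modulo constants.
Its tangent vectors are pairs
$U=(U_1,[U_2])\in H^s_0\times(H^{s-1}(S^1;\R)/\R)$. The structures placed on
$K^s$ in \cite{L} are
\begin{align}
g(U,V)&=\frac14\int\Bigl(\frac{U_{1x}V_{1x}}{\varphi_x}
+\pi(U_2)\pi(V_2)\varphi_x\Bigr)dx,\label{gdef}\\
\omega(U,V)&=\frac14\int(U_{2x}V_1-V_{2x}U_1)\,dx,\label{omegadef}\\
JU&=\Bigl(-\int_0^x\pi(U_2)\varphi_x\,dy,\;
\Bigl[\frac{U_{1x}}{\varphi_x}\Bigr]\Bigr),\label{Jdef}\\
\nabla_XY&=D_XY-\Gamma\bigl((X_1,\pi(X_2)),(Y_1,\pi(Y_2))\bigr),\label{nabladef}
\end{align}
where the second component of $\Gamma$ is now read modulo constants. We put
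$h=g+i\omega$.

Let $K^s_n$ be the open subset of $K^s$ on which $\alpha$ has winding number
$n\in\Z$. There, $\alpha-4\pi nx$ is a real periodic function defined up to a
constant.

\begin{lemma}\label{chartlemma}
The map $(\varphi,[\alpha])\mapsto[\log\varphi_x+i(\alpha-4\pi nx)]$ is a
diffeomorphism from $K_n^s$ onto $\HH/\C$. In this chart,
\begin{equation}\label{chart}
Ja=ia,\qquad h(a,b)=\tfrac14\mu\bigl(\overline{\pi(a)}\,\pi(b)\bigr),\qquad
\nabla_ab=D_ab+\tfrac12[\pi(a)\pi(b)].
\end{equation}
\end{lemma}

\begin{proof}
The map is smooth, and it has the smooth inverse $[w]\mapsto(\varphi,[\alpha])$
given by $\varphi_x=e^{\re w}/\int e^{\re w}dx$ and $\alpha=\im w+4\pi nx$. Its
derivative sends $U$ to the class of
\[
a=a_1+ia_2=\frac{U_{1x}}{\varphi_x}+i\pi(U_2),
\]
and $\mu(a)=0$. By \eqref{Jdef}, it sends $JU$ to the class of $-a_2+ia_1=ia$.
Let $b$ correspond to $V$ in the same way. Then \eqref{gdef}, and
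\eqref{omegadef} after an integration by parts, read
\[
g(U,V)=\tfrac14\mu(a_1b_1+a_2b_2),\qquad
\omega(U,V)=\tfrac14\mu(a_1b_2-a_2b_1),
\]
so that $h=\frac14\mu(\bar ab)$. The formula for $\nabla$ is the difference of
\eqref{DXY} and \eqref{Gammahat} for the fields $(X_1,\pi(X_2))$ and
$(Y_1,\pi(Y_2))$, taken modulo constants.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.1]{L}}]\label{kahlerth}
The manifold $K^s$ is K\"ahler. More precisely, $g$, $\omega$, $J$, and $\nabla$
are smooth, and:
\begin{itemize}
\item[(a)] $g$ is positive definite and $\nabla g=0$;
\item[(b)] $\omega$ is a closed nondegenerate two-form and $\nabla\omega=0$;
\item[(c)] $J^2=-I$ and $\nabla J=0$;
\item[(d)] $\omega(U,V)=g(JU,V)$;
\item[(e)] $g(JU,JV)=g(U,V)$;
\item[(f)] the Nijenhuis tensor of $J$ is zero.
\end{itemize}
\end{theorem}

\begin{proof}
We work with \eqref{chart}. Smoothness holds because $\HH$ is a Banach algebra
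and the functional $\mu$ depends smoothly on the point. The form $h$ is
Hermitian and positive definite, which gives (d), (e), the positivity of $g$,
and the nondegeneracy of $\omega$. The tensor $J=i$ is constant, which gives
$J^2=-I$ and (f). The expression $\nabla_ab$ is complex linear in $b$, so
$\nabla J=0$. The form \eqref{omegadef} has constant coefficients, so
$d\omega=0$.

It remains to show that $\nabla h=0$. Represent three vector fields by
$\HH$-valued functions $a,b,c$ with $\mu(a)=\mu(b)=\mu(c)=0$ at every point.
Since
\begin{equation}\label{Dphi}
D_a\varphi_x=a_1\varphi_x=\tfrac12(\bar a+a)\varphi_x,
\end{equation}
the product rule gives
\[
D_a\,\mu(\bar bc)=\mu\Bigl(\overline{\bigl(D_ab+\tfrac12ab\bigr)}\;c\Bigr)
+\mu\Bigl(\bar b\,\bigl(D_ac+\tfrac12ac\bigr)\Bigr).
\]
As $\mu(b)=\mu(c)=0$, we may apply $\pi$ to the two inner parentheses without
changing the right-hand side. Hence
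$D_ah(b,c)=h(\nabla_ab,c)+h(b,\nabla_ac)$.
\end{proof}

\begin{remark}\upshape
1. The last term in \eqref{chart} is symmetric, so $\nabla$ is torsion-free and
is the Levi-Civita connection. Lemma \ref{chartlemma} also gives more than (f):
every component of $K^s$ is biholomorphic to the Hilbert space $\HH/\C$.

2. Let $s>5/2$. The velocity of a $C^2$-curve in $K^s$ is represented by
$a=(u_x+i\rho)\circ\varphi$, where $\rho$ is normalized by $\int\rho\,dx=0$. The
curve is a geodesic if and only if $a_t+\frac12a^2$ is independent of $x$.
Differentiating $\mu(a)=0$ with the help of \eqref{Dphi} shows that
$\mu(a_t+\frac12a^2)=-2\kappa^2$. The geodesic equation of $K^s$ is therefore
\eqref{riccati} with $\rho$ of mean zero.
\end{remark}

\section{Complex projective space and the Hopf fibration}\label{hopfsec}
For $\sigma>1/2$, let $\CP^{\infty,\sigma}$ be the set of complex lines in
$H^\sigma(S^1;\C)$. It is a complex manifold, with charts
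$[f]\mapsto f/f(x_0)$, $x_0\in S^1$, onto the affine hyperplanes $k(x_0)=1$.
Over each chart, the projection $q:S^{\infty,\sigma}\to\CP^{\infty,\sigma}$ is
trivialized by the mutually inverse smooth maps
\[
f\mapsto\Bigl(\frac f{f(x_0)},\frac{f(x_0)}{|f(x_0)|}\Bigr),\qquad
(k,\lambda)\mapsto\frac{\lambda k}{\|k\|_{L^2}} .
\]
Thus $q$ is a smooth circle bundle, the Hopf fibration. The kernel of $T_fq$ is
$i\R f$, and $T_fq$ is an isomorphism on the orthogonal complement of this line,
the horizontal space. The Fubini-Study metric is defined by declaring this
isomorphism to be isometric, which is consistent because constant phases act by
isometries. In other words, $q$ is a Riemannian submersion. Let
$\mathcal V^\sigma$ be the open set $q(\mathcal U^\sigma)$, and let
$p:G^s\to K^s$ be the quotient map.

\begin{theorem}[{\cite[Theorem 7.1]{L}}]\label{hopfth}
The maps $p$ and $q$ are Riemannian submersions. The map
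$\Psi(\varphi,[\alpha])=[\sqrt{\varphi_x}\,e^{i\alpha/2}]$ is a holomorphic
isometry from $K^s$ onto $\mathcal V^{s-1}$, and the following diagram commutes:
\[
\begin{CD}
G^s @>{\Phi}>> \mathcal U^{s-1}\\
@V{p}VV @VV{q}V\\
K^s @>{\Psi}>> \mathcal V^{s-1}.
\end{CD}
\]
\end{theorem}

\begin{proof}
The map $q$ was treated above. The map $p$ is a circle bundle, trivialized by
$\alpha(0)$. Its vertical vectors are $(0,\mathrm{const})$, so its horizontal
vectors are those with $\mu(U_2)=0$. On these, \eqref{metric} agrees with
\eqref{gdef}. Hence $p$ is a Riemannian submersion.

Since $\Phi(\varphi,\alpha+\theta)=e^{i\theta/2}\Phi(\varphi,\alpha)$ for
constant $\theta$, the isometry $\Phi$ takes fibers onto fibers, and therefore
horizontal spaces onto horizontal spaces. It thus descends to an isometry of the
bases, which is $\Psi$. Finally, \eqref{TPhi} gives
$T\Psi(a)=T_fq(\frac12f\pi(a))$. This is complex linear in $a$, because $q$ is
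the restriction of the holomorphic map $f\mapsto[f]$.
\end{proof}

The chart also gives the curvature of $K^s$, and hence of $\mathcal V^{s-1}$,
without O'Neill's formula.

\begin{corollary}
The curvature tensor of $K^s$ is
\begin{equation}\label{curv}
R(a,b)c=h(b,c)a-h(a,c)b-2i\omega(a,b)c .
\end{equation}
The plane spanned by orthonormal vectors $a,b$ has sectional curvature
$1+3\omega(a,b)^2\in[1,4]$, and the value $4$ occurs exactly when $b=\pm Ja$.
\end{corollary}

\begin{proof}
Take $a,b,c\in\HH$ with $\mu(a)=\mu(b)=\mu(c)=0$ at the given point, and regard
them as constant vector fields in the chart. At this point, \eqref{Dphi} gives
$D_a\pi(b)=-\frac12\mu(ab)-2h(a,b)$. Since $\nabla_bc=\frac12[\pi(b)\pi(c)]$, we
obtain, modulo constants,
\[
\nabla_a\nabla_bc=\tfrac14\bigl(abc-\mu(ab)c-\mu(ac)b-\mu(bc)a\bigr)
-h(a,b)c-h(a,c)b .
\]
The first term is symmetric in $a$ and $b$, so subtracting $\nabla_b\nabla_ac$
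leaves \eqref{curv}. For orthonormal $a,b$ we have $h(a,b)=i\omega(a,b)$. Hence
$R(a,b)b=a-3i\omega(a,b)b$ and $g(a,R(a,b)b)=1+3\omega(a,b)^2$. The remaining
claims follow from the Cauchy-Schwarz inequality for $\omega(a,b)=g(Ja,b)$.
\end{proof}

\section{Conclusions and remarks}\label{conclusionsec}
The geometry of 2HS comes from two coordinate systems on the punctured plane.
Polar coordinates identify $G^s$ with a set of loops of unit $L^2$-norm, and the
complex logarithm makes the complex structure of $K^s$ constant. Composition of
diffeomorphisms enters only through the right-invariant definition of $\Gamma$
and the passage to the variables $(u,\rho)$. In particular, we never
differentiate composition or inversion as maps between Sobolev spaces. This is
why the smoothness of the two connections needs no separate argument: in
\eqref{nablaG} and \eqref{chart}, the Christoffel terms involve only products
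and integrals.

\end{document}
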